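\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mtheorem}{Theorem \ref{main}}
\newtheorem*{Ccorollary}{Corollary \ref{classify}}
\newtheorem*{Htheorem}{Theorem \ref{hered}}
\newtheorem*{Fcorollary}{Corollary \ref{finite}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Measures of maximal entropy for convex subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
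For every countably infinite amenable group, we describe all measures of maximal entropy on an arbitrary convex subshift with alphabet $[0,1]^k$ and finite entropy, and all equilibrium states of concave potentials. Each is the law of $Z+T$, where $Z$ is a Bernoulli process which does not depend on the measure and $T$ is an independent process of zero entropy. We assume no finite range, mixing or strict convexity. As a consequence, a convex hereditary subshift has a unique measure of maximal entropy, which is Bernoulli, and the measures of maximal entropy of its finite-alphabet discretizations converge to it in the $\bar d$ metric.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we determine the measures of maximal entropy for a large class of subshifts over amenable groups. The basic questions about such measures are how many there are and what they look like. Over $\mathbb{Z}$, these are usually answered with some form of specification or synchronization. Over $\mathbb{Z}^d$ such hypotheses no longer suffice, since even strongly irreducible shifts of finite type have phase transitions \cite{BS}.

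One source of information which is available for every subshift is the replacement of one word by another. Generalizing a theorem of Meyerovitch \cite{M}, Garc\'ia-Ramos and Pavlov \cite{GP} showed that if $v$ and $w$ have the same shape and their extender sets satisfy $E_X(v)\subseteq E_X(w)$, then $\mu(v)\le\mu(w)$ for every measure of maximal entropy $\mu$; see \cite{H} for equilibrium states. Their application for general groups is to hereditary subshifts, in which symbols can always be lowered. These inequalities do not determine the measure, and hereditary subshifts can have more than one \cite{KLW}.

Many familiar hereditary subshifts, such as the hard-core and bounded density shifts, consist of the integer points of a convex set. We study the convex sets themselves. Our alphabet is $\A=[0,1]^k$, and a \emph{convex subshift} is a closed, convex, shift-invariant set $X\subseteq\A^{\G}$, where $\G$ is any countably infinite amenable group. Words are counted by volume, so that the entropy $h(X)$ is the exponential growth rate of the volume of the language, and the entropy $h(\mu)$ of a measure is its differential entropy per site. (See Section~\ref{defs} for definitions.) Such an $X$ may be defined by infinitely many constraints of unbounded range.

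Convexity allows a second kind of replacement: two points may be replaced by their midpoint. Our main result shows that this determines the measures of maximal entropy up to translation.

\begin{Mtheorem}
Let $X$ be a convex $\G$-subshift with $h(X)>-\infty$, and let $\phi:X\to\R$ be continuous and concave. There is a bounded process $Z$ with mean zero, which is a factor of an i.i.d.\ process, with the following property. Every equilibrium state $\mu$ of $\phi$ is the law of $Z+T$, where $T$ is a process which is independent of $Z$ and has zero Kolmogorov--Sinai entropy. Moreover, $Z$ and $T$ are functions of $Z+T$, and $h(Z)=h(\mu)$.
\end{Mtheorem}

In particular, every equilibrium state is isomorphic to the product of a Bernoulli shift and a system of zero entropy. For $\phi=0$ we obtain a complete classification.

\begin{Ccorollary}
Let $X$ be a convex $\G$-subshift with $h(X)>-\infty$, and let $\zeta$ be the law of the process $Z$ for $\phi=0$. There is a convex subshift $Y\subseteq X$ of zero topological entropy such that $\nu\mapsto\zeta*\nu$ is an affine homeomorphism from the invariant measures on $Y$ onto the measures of maximal entropy of $X$. At least one of the latter is Bernoulli.
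\end{Ccorollary}

Up to scaling and translation, every convex subshift of zero topological entropy occurs as $Y$ (Proposition~\ref{realize}), so nothing more can be said in general. Our second main result shows that in the hereditary case no translation is possible.

\begin{Htheorem}
Let $X$ be a convex hereditary $\G$-subshift with $h(X)>-\infty$, and let $\phi:X\to\R$ be continuous and concave and depend on finitely many coordinates. Then $\phi$ has a unique equilibrium state, and it is Bernoulli. In particular, $X$ has a unique measure of maximal entropy.
\end{Htheorem}

Thus the phase transitions of hereditary subshifts defined by convex constraints are caused by the discreteness of the alphabet. The next result makes this precise. Here $X_N$ is the finite-alphabet hereditary subshift of all integer configurations $n$ with $n/N\in X$.

\begin{Fcorollary}
Let $X$ be a convex hereditary $\G$-subshift with $h(X)>-\infty$, and let $\mu$ be its measure of maximal entropy. Then $h_{top}(X_N)=k\log N+h(X)+O(1/N)$. If $\mu_N$ is any measure of maximal entropy of $X_N$, then the image of $\mu_N$ under $n\mapsto n/N$ converges to $\mu$ in the $\bar d$ metric.
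\end{Fcorollary}

\begin{remark}
This asymptotic statement is all that we claim for finite alphabets. For a fixed $N$, uniqueness can fail; see Example~\ref{hardcore}.
\end{remark}

Convexity has long been used to rule out phase transitions, with some additional structure. Funaki and Spohn \cite{FS} treat uniformly convex gradient interactions. Sheffield \cite{Sh} treats convex functions of nearest-neighbor differences, and Gamarnik and Ramanan \cite{GR} treat the continuous hard-core model on regular trees. Displacement convexity is used to prove uniqueness of stationary states in \cite{EHL} and \cite{HL}, where the strict convexity is supplied by the interaction or by curvature. In our setting the constraints may be flat, and all of the strictness has to come from the entropy. For one such model, that of hives, strict convexity of the surface tension was recently proved in \cite{Hive}. For a different approach to the Bernoulli property of unique equilibrium states, see \cite{A}.

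Our proof does not use the counting arguments of \cite{GP}. We write each equilibrium state as a family of Brownian motions plus F\"ollmer's drift \cite{F}, drive two of them by the same Brownian motions, and estimate the entropy of their midpoint. In finite dimensions, this way of proving geometric inequalities is due to Borell \cite{B} and Lehec \cite{L}, and Eldan and Mikulincer \cite{EM} used the drift to prove stability estimates. The same process was used by Nam, Sly and Zhang \cite{NSZ} to construct a factor of i.i.d.\ for the Ising model on a tree. We run the coupling on the whole group at once. The information available at time zero is then nontrivial, and it turns out to be exactly the translation $T$. The equality case also gives pathwise uniqueness, from which the Bernoulli property follows as in the argument of Yamada and Watanabe \cite{YW}.

Section~\ref{defs} contains definitions and background. Section~\ref{convex} contains the results for general convex subshifts, and Section~\ref{hsec} those for hereditary subshifts and finite alphabets.

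\section{General definitions and preliminaries}\label{defs}

Throughout, $\G$ is a countably infinite amenable group with identity $e$, and $F\Subset\G$ means that $F$ is finite and nonempty. We fix a \textbf{F\o lner sequence} $\{F_n\}$, so that $|F_nK\,\Delta\,F_n|/|F_n|\to0$ for all $K\Subset\G$. It follows that the proportion of $g\in F_n$ with $gK\subseteq F_n$ tends to $1$.

We fix $k\ge1$ and put $\A=[0,1]^k$. The group acts on $(\R^k)^\G$ by the \textbf{shifts} $(\sigma_gx)_{g'}=x_{g^{-1}g'}$. A \textbf{$\G$-subshift} is a nonempty closed invariant set $X\subseteq\A^\G$, and its \textbf{$F$-language} is $L_F(X)=\{x_F:x\in X\}\subseteq\R^{k|F|}$.

\begin{definition}
A subshift $X$ is \textbf{convex} if it is a convex subset of $(\R^k)^\G$. It is \textbf{hereditary} if $y\in X$ whenever $0\le y\le x$ coordinatewise for some $x\in X$.
\end{definition}

\begin{example}\label{hardcore}
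If $S\subseteq\G\setminus\{e\}$ is any set, the hard-core shift
\[
\{x\in[0,1]^\G: x_g+x_{gs}\le1\text{ for all }g\in\G,\ s\in S\}
\]
is convex and hereditary. Its integer points form the usual hard-core shift. For the standard generators of $\mathbb{Z}^d$ with $d$ large, the latter has distinct even and odd phases \cite{GK}. It therefore has several measures of maximal entropy when viewed as a subshift over the even sublattice, with $k=2$.
\end{example}

\begin{example}
For any family $\mathcal{S}$ of finite sets and any $f:\mathcal{S}\to[0,\infty)$, the conditions
\[
\sum_{s\in F}x_{gs}\le f(F)\qquad(g\in\G,\ F\in\mathcal{S})
\]
define a convex hereditary subshift of $[0,1]^\G$. These are real-valued versions of the bounded density shifts of \cite{St}. The sum may be replaced by any continuous convex increasing function which vanishes at $0$, such as the sum of squares.
\end{example}

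A \textbf{process} is a random element $x$ of $(\R^k)^\G$ whose law is shift-invariant. It is \textbf{bounded} if $x_e$ is. We write $M(X)$ for the set of invariant probability measures on $X$, and we often identify a process with its law. The \textbf{convolution} $\zeta*\nu$ is the law of the sum of independent processes with laws $\zeta$ and $\nu$. We will use that the mean of a random element of a convex subshift $X$ belongs to $X$, and that the mean of a process is a constant configuration.

A \textbf{factor of an i.i.d.\ process} is the image, under an equivariant measurable map, of a $\G$-indexed family of i.i.d.\ random variables. A measure is \textbf{Bernoulli} if it is isomorphic to the law of such a family. By \cite{OW}, a factor of an i.i.d.\ process on which $\G$ acts freely is Bernoulli. Freeness is automatic when all finite marginals have densities. Kolmogorov--Sinai entropy and topological entropy $h_{top}$ have their usual meanings; see \cite{KL} for these, for the variational principle, and for the fact that an i.i.d.\ process has no nontrivial factors of zero entropy.

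For a bounded random vector $\eta$ with density $p$, its \textbf{differential entropy} is $H(\eta)=-\int p\log p$. If there is no density, then $H(\eta)=-\infty$. The \textbf{entropy} of a bounded process and of a subshift are
\[
h(x)=\inf_{F\Subset\G}\frac{H(x_F)}{|F|},\qquad h(X)=\sup_{\mu\in M(X)}h(\mu).
\]
The following standard facts justify these definitions.

\begin{lemma}\label{basic}
For every bounded process $x$ and every subshift $X$,
\[
h(x)=\lim_{n\to\infty}\frac{H(x_{F_n})}{|F_n|}\qquad\text{and}\qquad h(X)=\lim_{n\to\infty}\frac{\log\vol L_{F_n}(X)}{|F_n|}.
\]
The function $h$ is upper semicontinuous on $M(X)$.
\end{lemma}

\begin{proof}
After scaling and translating, we may assume that $x$ takes values in $\A^\G$. Then $-H(x_F)$ is the relative entropy with respect to Lebesgue measure on $\A^F$. It is therefore nonnegative, convex and lower semicontinuous as a function of the law, and the last claim follows.

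Fix $K\Subset\G$ and let $I_n=\{g\in F_n:gK\subseteq F_n\}$. Each site lies in at most $|K|$ of the sets $gK$. Shearer's inequality for relative entropy thus gives, for any random $y\in\A^{\G}$,
\begin{equation}\label{shearer}
|K|\,H(y_{F_n})\le\sum_{g\in I_n}H(y_{gK}).
\end{equation}
Taking $y=x$ shows that $\limsup H(x_{F_n})/|F_n|\le H(x_K)/|K|$, which proves the first formula.

For the second, $H(x_F)\le\log\vol L_F(X)$ whenever $x\in X$ almost surely, and this gives one inequality. For the other, pass to a subsequence along which $|F_n|^{-1}\log\vol L_{F_n}(X)$ tends to its upper limit $\ell$; we may assume $\ell>-\infty$. Let $y^n$ be a random point of $X$ whose restriction to $F_n$ is uniform on $L_{F_n}(X)$. Let $\rho$ be a limit point of the laws of $\sigma_{g^{-1}}y^n$, with $g$ uniform in $F_n$. Then $\rho\in M(X)$, and the limit is unchanged if $g$ is uniform in $I_n$. By \eqref{shearer}, concavity and upper semicontinuity, the $K$-marginal of $\rho$ has entropy at least $|K|\ell$. Hence $h(\rho)\ge\ell$.
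\end{proof}

For continuous $\phi:X\to\R$, an \textbf{equilibrium state} is a measure $\mu\in M(X)$ which maximizes $h(\mu)+\int\phi\,d\mu$. For $\phi=0$ it is called a \textbf{measure of maximal entropy} (or \textbf{MME}). Equilibrium states exist by Lemma~\ref{basic}, and they have finite entropy when $h(X)>-\infty$.

It will be convenient to measure entropy against the standard Gaussian measure. For a bounded random vector $\eta\in\R^m$, the relative entropy of its law with respect to that measure is
\[
D(\eta)=-H(\eta)+\tfrac12\E|\eta|^2+\tfrac m2\log2\pi .
\]
For a bounded process $x$ we accordingly put
\begin{equation}\label{dh}
d(x)=\lim_{n\to\infty}\frac{D(x_{F_n})}{|F_n|}=-h(x)+\tfrac12\E|x_e|^2+\tfrac k2\log2\pi .
\end{equation}
Apart from basic stochastic calculus, we need only the following finite-dimensional result.

\begin{theorem}[\cite{F}, \cite{L}]\label{follmer}
Let $\eta$ be a bounded random vector in $\R^m$.
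\begin{enumerate}
\item[(a)] Suppose that $\eta=W_1+\int_0^1v_t\,dt$, where $W$ is a standard Brownian motion with respect to some filtration and $v$ is progressively measurable. Then $D(\eta)\le\frac12\E\int_0^1|v_t|^2\,dt$.
\item[(b)] Suppose that $D(\eta)<\infty$. Let $\beta$ be a standard Brownian bridge on $[0,1]$ independent of $\eta$, let $\xi_t=t\eta+\beta_t$, and let
\[
u_t=\frac{\E[\eta\mid\xi_s,\ s\le t]-\xi_t}{1-t}.
\]
Then $D(\eta)=\frac12\E\int_0^1|u_t|^2\,dt$.
\end{enumerate}
\end{theorem}

\section{Results on convex subshifts}\label{convex}

\subsection{Main result}

We begin with a version of Theorem~\ref{follmer} for processes. Let $x$ be a bounded process with $h(x)>-\infty$. Let $B=(B_{\cdot,g})_{g\in\G}$ be independent standard Brownian motions in $\R^k$, independent of $x$. For $0\le t<1$ we define, at every site,
\[
\beta_t=(1-t)\int_0^t\frac{dB_s}{1-s},\qquad \xi_t=tx+\beta_t,\qquad N_t=\frac{x-\xi_t}{1-t}=x-\int_0^t\frac{dB_s}{1-s}.
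\]
The $\beta_{\cdot,g}$ are independent standard Brownian bridges, so $\xi_t\to x$ as $t\to1$. Also $\xi_t=B_t+\int_0^tN_s\,ds$. Informally, $\xi_t$ is a noisy observation of $x$ which improves with time.

Let $\mathcal{G}_t$ be the completion of $\sigma(x,B_s:s\le t)$. This filtration is right-continuous, and $B$ and $N$ are martingales with respect to it. Let $\F_t\subseteq\mathcal{G}_t$ be the completed right-continuous filtration generated by $\xi$ at all sites. We define
\[
u_t=\E[N_t\mid\F_t],\qquad W_t=\xi_t-\int_0^tu_s\,ds,\qquad T=u_0=\E[x\mid\F_0].
\]
Each coordinate of $u$ is a square-integrable $\F_t$-martingale on $[0,1)$, and we take its right-continuous version. All of these objects are equivariant functions of $(x,B)$. We call them the \textbf{Brownian representation} of $x$.

Although $\xi_0=0$, the $\sigma$-algebra $\F_0$ need not be trivial. For instance, spatial averages of $x$ can be read off from $\xi_t$ for every $t>0$.

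\begin{lemma}\label{rep}
The $W_{\cdot,g}$ are independent standard Brownian motions with respect to $(\F_t)$. Furthermore,
\[
x=W_1+\int_0^1u_t\,dt\qquad\text{and}\qquad d(x)=\tfrac12\,\E\int_0^1|u_{t,e}|^2\,dt .
\]
\end{lemma}

\begin{proof}
The family $W_t=B_t+\int_0^t(N_s-u_s)\,ds$ is continuous and adapted to $(\F_t)$. Its increments after time $r$ have conditional mean zero given $\F_r$, and its quadratic covariations are those of $B$. L\'evy's characterization, applied to finitely many sites at a time, gives the first claim on $[0,1)$. The paths then extend continuously to time $1$.

For $e\in K\Subset\G$, let
\[
q_K(t)=\E\Big|\E\big[N_{t,e}\bigm|\xi_{s,g}:s\le t,\ g\in K\big]\Big|^2 .
\]
This increases with $K$ and is at most $\E|u_{t,e}|^2$. We claim that
\begin{equation}\label{supq}
\sup_Kq_K(t)=\E|u_{t,e}|^2\quad\text{for all but countably many }t .
\end{equation}
By martingale convergence, the supremum corresponds to conditioning on $\F_t^0=\sigma(\xi_s:s\le t)$. Conditioning $x_e$, and hence $N_{t,e}$, on $\F^0_t$ or on $\F_t$ gives the same result whenever the monotone function $t\mapsto\E|\E[x_e\mid\F_t^0]|^2$ is right-continuous at $t$. This proves \eqref{supq}.

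Since $h(x)>-\infty$, every $D(x_F)$ is finite. By Theorem~\ref{follmer}(b) and invariance,
\[
D(x_F)=\frac12\sum_{g\in F}\int_0^1q_{g^{-1}F}(t)\,dt .
\]
For fixed $K$, the proportion of $g\in F_n$ with $K\subseteq g^{-1}F_n$ tends to $1$. Therefore
\[
\frac12\int_0^1q_K(t)\,dt\le d(x)\le\frac12\int_0^1\E|u_{t,e}|^2\,dt ,
\]
and the formula for $d(x)$ follows from \eqref{supq} and monotone convergence. In particular $u$ is integrable up to time $1$, and letting $t\to1$ in the definition of $W_t$ gives the formula for $x$.
\end{proof}

The information present at time zero carries no entropy.

\begin{lemma}\label{zero}
The process $T$ is a function of $x$, is independent of $W$, and has zero Kolmogorov--Sinai entropy.
\end{lemma}

\begin{proof}
The first claim holds because $\F_0\subseteq\mathcal{G}_0$, and the second because $W$ is an $(\F_t)$-Brownian motion.

For the third, let $\alpha$ be a Borel function on $\R^k$ with finitely many values, say $m$, and put $\alpha_g=\alpha(T_g)$. It suffices to show that the Shannon entropy of $\alpha_{F_n}$ is $o(|F_n|)$. Fix $t\in(0,1)$ and $\varepsilon\in(0,1/2)$. For $S\Subset\G$, write $\Xi_S=(\xi_{s,g})_{s\le t,\,g\in S}$.

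Given $x$, the path $\xi_{s,g}/(1-s)$ is a Brownian motion with drift $x_g$, run up to time $\tau=t/(1-t)$. These paths are conditionally independent for different $g$. Comparing with the law for drift zero bounds the mutual information:
\[
I(x;\Xi_S)\le\tfrac12\,\tau\,|S|\,\E|x_e|^2 .
\]
Up to null sets, $\alpha_e$ is measurable with respect to $\sigma(\xi_s:s\le t)$. Hence there is $K\Subset\G$ such that some function of $\Xi_K$ equals $\alpha_e$ with probability at least $1-\varepsilon$. By Fano's inequality and invariance, the conditional Shannon entropy of $\alpha_{F}$ given $\Xi_{FK}$ is at most $c(\varepsilon)|F|$, where
\[
c(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)+\varepsilon\log m .
\]
Since $\alpha_F$ is a function of $x$, we also have $I(\alpha_F;\Xi_{FK})\le I(x;\Xi_{FK})$. As $|F_nK|/|F_n|\to1$, the entropy per site of $(\alpha_g)$ is at most $c(\varepsilon)+\frac12\tau\E|x_e|^2$. Letting $\varepsilon$ and $t$ tend to $0$ completes the proof.
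\end{proof}

Now let $x$ and $x'$ be two bounded processes of finite entropy. Their Brownian representations have the common factor $W$, and we form the relatively independent joining over this factor. In other words, we sample $W$, and then sample the two representations independently given $W$. The result is shift-invariant, and we call it the \textbf{Brownian joining} of $x$ and $x'$. Primes will indicate the objects associated with $x'$. The following estimate is the key to all of our results.

\begin{proposition}\label{midpoint}
In the Brownian joining of $x$ and $x'$,
\[
h\Big(\frac{x+x'}2\Big)\ge\frac{h(x)+h(x')}2+\frac18\,\E\int_0^1\big|u_{t,e}-u'_{t,e}-(x_e-x'_e)\big|^2\,dt .
\]
\end{proposition}

\begin{proof}
We first check that $W$ is a family of independent Brownian motions with respect to the joint filtration $\F_t\vee\F'_t$. Let $f$ and $f'$ be bounded and measurable with respect to $\F_t$ and $\F_t'$ respectively. The increments of $W$ after time $t$ are independent of $\F_t$, so $\E[f\mid W]$ depends only on $(W_s)_{s\le t}$. The same holds for $f'$, and hence for
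\[
\E[ff'\mid W]=\E[f\mid W]\,\E[f'\mid W].
\]
It follows that $\E[ff'\psi]=\E[ff']\,\E[\psi]$ for every bounded function $\psi$ of the increments after time $t$, as required.

Let $y=(x+x')/2$, $w_t=u_{t,e}-u'_{t,e}$ and $\Delta=x_e-x'_e$. By Lemma~\ref{rep},
\[
y=W_1+\int_0^1\frac{u_t+u_t'}2\,dt\qquad\text{and}\qquad\Delta=\int_0^1w_t\,dt .
\]
We apply Theorem~\ref{follmer}(a) to $y_{F_n}$, divide by $|F_n|$, and use invariance, the parallelogram law and Lemma~\ref{rep}. This gives
\[
d(y)\le\frac12\,\E\int_0^1\Big|\frac{u_{t,e}+u'_{t,e}}2\Big|^2dt=\frac{d(x)+d(x')}2-\frac18\,\E\int_0^1|w_t|^2\,dt .
\]
The parallelogram law also gives
\[
\frac12\E|y_e|^2=\frac14\big(\E|x_e|^2+\E|x'_e|^2\big)-\frac18\E|\Delta|^2 .
\]
Substituting both into \eqref{dh}, we obtain
\[
h(y)\ge\frac{h(x)+h(x')}2+\frac18\,\E\Big(\int_0^1|w_t|^2\,dt-|\Delta|^2\Big).
\]
Since $\Delta$ is the time average of $w$, the last bracket equals $\int_0^1|w_t-\Delta|^2\,dt$.
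\end{proof}

We may now prove our main result.

\begin{theorem}\label{main}
Let $X$ be a convex $\G$-subshift with $h(X)>-\infty$, and let $\phi:X\to\R$ be continuous and concave. There is a bounded process $Z$ with mean zero, which is a factor of an i.i.d.\ process, with the following property. Every equilibrium state $\mu$ of $\phi$ is the law of $Z+T$, where $T$ is a process which is independent of $Z$ and has zero Kolmogorov--Sinai entropy. Moreover, $Z$ and $T$ are functions of $Z+T$, and $h(Z)=h(\mu)$.
\end{theorem}

\begin{proof}
Let $x$ and $x'$ be processes whose laws are equilibrium states, possibly the same one, and consider their Brownian joining. The midpoint $y$ is a process with values in $X$, and $\E\phi(y)\ge\frac12(\E\phi(x)+\E\phi(x'))$ by concavity. Since $x$ and $x'$ are maximizers, it follows that $h(y)\le\frac12(h(x)+h(x'))$.

By Proposition~\ref{midpoint}, almost surely $u_{t,e}-u'_{t,e}=x_e-x'_e$ for almost every $t$. By right-continuity this holds at $t=0$, and by invariance it holds at every site. Thus
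\begin{equation}\label{same}
x-T=x'-T'\quad\text{almost surely.}
\end{equation}
We denote the common value by $Z$. Equation \eqref{same} shows that the law of $x-T$ is the same for all equilibrium states. It is bounded and has mean zero, because $T=\E[x\mid\F_0]$.

The two sides of \eqref{same} are conditionally independent given $W$, and they are equal. Their conditional variances therefore vanish, and $Z=\E[x-T\mid W]$. So $Z$ is an equivariant function of the i.i.d.\ family $(W_{\cdot,g})_{g\in\G}$. By Lemma~\ref{zero}, $T$ has zero Kolmogorov--Sinai entropy and is independent of $W$, hence of $Z$. The same lemma shows that $T$, and so $Z$, is a function of $x=Z+T$.

It remains to compute $h(Z)$. Adding an independent vector does not decrease differential entropy, so $h(x)\ge h(Z)$. Conversely, $Z=W_1+\int_0^1(u_t-T)\,dt$, and $u$ is a martingale started at $T$. Theorem~\ref{follmer}(a) and Lemma~\ref{rep} give
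\[
d(Z)\le\tfrac12\,\E\int_0^1|u_{t,e}-T_e|^2\,dt=d(x)-\tfrac12\E|T_e|^2 .
\]
Since $\E|Z_e|^2=\E|x_e|^2-\E|T_e|^2$, equation \eqref{dh} yields $h(Z)\ge h(x)$.
\end{proof}

As $h(Z)>-\infty$, all finite marginals of $Z$ have densities, and so $Z$ is Bernoulli. The theorem says in particular that addition is an isomorphism from the product of the laws of $Z$ and $T$ to $\mu$.

\subsection{Applications to measures of maximal entropy}

When $\phi=0$, we can say exactly which processes $T$ occur.

\begin{corollary}\label{classify}
Let $X$ be a convex $\G$-subshift with $h(X)>-\infty$, and let $\zeta$ be the law of the process $Z$ for $\phi=0$. There is a convex subshift $Y\subseteq X$ of zero topological entropy such that $\nu\mapsto\zeta*\nu$ is an affine homeomorphism from the invariant measures on $Y$ onto the measures of maximal entropy of $X$. At least one of the latter is Bernoulli.
\end{corollary}

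\begin{proof}
Define
\[
Y=\{y\in(\R^k)^\G:Z+y\in X\text{ almost surely}\}=\bigcap_{z\in\operatorname{supp}\zeta}(X-z).
\]
This set is closed, convex and invariant. It is contained in $X$, since $y$ is the mean of $Z+y$.

If $Z+T$ is an MME as in Theorem~\ref{main}, then $T\in Y$ almost surely, by independence and Fubini's theorem. Hence $Y$ is nonempty and every MME is of the form $\zeta*\nu$ with $\nu\in M(Y)$. Conversely, if $\nu\in M(Y)$, then $\zeta*\nu\in M(X)$ and $h(\zeta*\nu)\ge h(\zeta)=h(X)$.

The map $\nu\mapsto\zeta*\nu$ is affine and continuous. For $F\Subset\G$, the characteristic function of $Z_F$ is real-analytic and not identically zero, so it is nonzero on a dense set. The $F$-marginal of $\zeta*\nu$ therefore determines that of $\nu$. The map is thus injective, and it is a homeomorphism by compactness.

Injectivity and Theorem~\ref{main} show that every $\nu\in M(Y)$ has zero Kolmogorov--Sinai entropy. Hence $h_{top}(Y)=0$ by the variational principle. Finally, the mean of any $\nu\in M(Y)$ is a constant configuration $b\in Y$, and $Z+b$ is a Bernoulli MME.
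\end{proof}

The next result shows that there is no further restriction on $Y$.

\begin{proposition}\label{realize}
Let $C=([0,\frac12]^k)^\G$, and let $Y_0\subseteq C$ be a convex subshift of zero topological entropy. For $X=Y_0+C$, the subshift $Y$ in the proof of Corollary~\ref{classify} is $Y_0+\frac14$.
\end{proposition}

\begin{proof}
Since $h_{top}(Y_0)=0$, for each $\varepsilon>0$ the set $L_{F_n}(Y_0)$ can be covered by $e^{o(|F_n|)}$ cubes of side $\varepsilon$. Then $L_{F_n}(X)$ is covered by as many cubes of side $\frac12+\varepsilon$, and so $h(X)\le-k\log2$.

Let $U$ be i.i.d.\ and uniform on $[0,\frac12]^k$, and let $b\in Y_0$ be a constant configuration. Then $U+b$ is an MME. The corresponding process $T$ is a zero entropy factor of $U$, so it is constant, and $Z=U-\frac14$. Hence $y\in Y$ if and only if $y-\frac14+C\subseteq Y_0+C$. This certainly holds if $y-\frac14\in Y_0$. Conversely, it implies that $\ell(y-\frac14)\le\max_{Y_0}\ell$ for every continuous linear functional $\ell$, and then $y-\frac14\in Y_0$ by the Hahn--Banach theorem.
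\end{proof}

For example, $Y_0$ may be the set of constant configurations in $C$. When $\G=\mathbb{Z}$ and $k=1$, it may be the set of sequences $\frac14+a\cos(n\theta+c)$ with $|a|\le\frac14$, $c\in\R$ and $\theta$ fixed. In both cases $X$ has uncountably many ergodic MMEs.

When the MME is unique, it is also stable in a strong sense. For two bounded processes, their \textbf{$\bar d$ distance} is the infimum of $\E|x_e-x'_e|$ over all shift-invariant couplings.

\begin{theorem}\label{stable}
Let $X$ be a convex $\G$-subshift with $h(X)>-\infty$ which has a unique MME $\mu$. If $\mu_n\in M(X)$ and $h(\mu_n)\to h(X)$, then $\bar d(\mu_n,\mu)\to0$.
\end{theorem}

\begin{proof}
By upper semicontinuity and uniqueness, $\mu_n\to\mu$ weakly. Let $x$ and $x^n$ have laws $\mu$ and $\mu_n$, and consider their Brownian joining, with drifts $u$ and $u^n$. We omit the site $e$ from the notation for the drifts, and put $\Delta_n=x_e-x^n_e$. The midpoint has entropy at most $h(X)$, so Proposition~\ref{midpoint} gives
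\begin{equation}\label{deficit}
\E\int_0^1|u_t-u^n_t-\Delta_n|^2\,dt\le4\big(h(X)-h(\mu_n)\big)\longrightarrow0 .
\end{equation}
By Corollary~\ref{classify}, the only invariant measure on $Y$ is a point mass at a constant configuration. Thus $u_0=b$, where $b=\E x_e$.

Fix $t\in(0,1)$. If $f$ is a bounded continuous $\R^k$-valued function of the paths of $\xi$ up to time $t$ at finitely many sites, then
\[
\E|u_t|^2\ge2\,\E\langle f,N_{t,e}\rangle-\E|f|^2 .
\]
The right-hand side depends continuously on the law of $x$. By \eqref{supq}, its supremum over $f$ equals $\E|u_t|^2$ for almost every $t$. Applying the inequality to $x^n$, we get $\liminf_n\E|u^n_t|^2\ge\E|u_t|^2$ for almost every $t$.

On the other hand, $d(x^n)\to d(x)$ by \eqref{dh}. Lemma~\ref{rep} and Fatou's lemma on $[\tau,1]$ now give, for every $\tau\in(0,1)$,
\[
\limsup_{n\to\infty}\int_0^\tau\E|u^n_t|^2\,dt\le\int_0^\tau\E|u_t|^2\,dt .
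\]
Since $\E u_t=b$ and $\E u_t^n=\E x^n_e\to b$, the same inequality holds with $b$ subtracted from both drifts. We integrate
\[
|\Delta_n|^2\le3\big(|u_t-u_t^n-\Delta_n|^2+|u_t-b|^2+|u^n_t-b|^2\big)
\]
over $[0,\tau]$ and use \eqref{deficit} to obtain
\[
\limsup_{n\to\infty}\E|\Delta_n|^2\le\frac6\tau\int_0^\tau\E|u_t-b|^2\,dt .
\]
The right-hand side tends to $0$ with $\tau$, because $u_t\to u_0=b$ in $L^2$.
\end{proof}

\section{Hereditary subshifts}\label{hsec}

\subsection{Main result}

For a convex hereditary subshift $X$, the condition $h(X)>-\infty$ is equivalent to
\begin{equation}\label{cube}
([0,r]^k)^\G\subseteq X\quad\text{for some }r>0 .
\end{equation}
Indeed, \eqref{cube} gives $h(X)\ge k\log r$. Conversely, the mean of a measure of finite entropy is a constant point of $X$ with positive coordinates.

Theorem~\ref{main} reduces uniqueness to showing that $T$ is a specified constant. We prove this with a replacement argument in the spirit of \cite{GP}: if there were room below the process, then lowering a few symbols would gain more entropy than it costs.

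\begin{theorem}\label{hered}
Let $X$ be a convex hereditary $\G$-subshift with $h(X)>-\infty$, and let $\phi:X\to\R$ be continuous and concave and depend on finitely many coordinates. Then $\phi$ has a unique equilibrium state, and it is Bernoulli. In particular, $X$ has a unique measure of maximal entropy.
\end{theorem}

\begin{proof}
Let $x=Z+T$ be an equilibrium state, written as in Theorem~\ref{main}. We use superscripts for the $k$ components. Let $a^i$ be the essential infimum of $Z_e^i$. Since $x\ge0$ and $T$ is independent of $Z$, we have $T^i_e\ge-a^i$ almost surely. We will show that equality holds for every $i$. Every equilibrium state is then the law of $Z-a$, which proves the theorem.

Suppose instead that, for some $i$ and $\delta>0$,
\[
p=\PP(T_e^i\ge\delta-a^i)>0 .
\]
By the definition of $a^i$, we also have $q=\PP(Z^i_e<a^i+\delta)>0$. Let $(\theta_g)$ be i.i.d.\ $\{0,1\}$-valued variables with mean $\varepsilon$, independent of $(Z,T)$. Define a process $y$ by subtracting $\delta$ from $x^i_g$ at each site $g$ where $\theta_g=1$ and $T^i_g\ge\delta-a^i$. Then $0\le y\le x$, and so $y\in X$. If $\phi$ depends only on the sites in $K\Subset\G$, then
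\[
\E\phi(y)\ge\E\phi(x)-2|K|\,\|\phi\|_\infty\,\varepsilon .
\]

Given $T$ and $\theta$, the vector $y_F$ is a translate of $Z_F$. Given $T$, the $\theta_g$ are independent. Hence
\[
H(y_F)\ge H(y_F\mid T)=H(Z_F)+I(\theta_F;y_F\mid T)\ge H(Z_F)+\sum_{g\in F}I(\theta_g;y_g\mid T).
\]
Condition on a value of $T$ with $T^i_g\ge\delta-a^i$. The event $\{y^i_g-T^i_g<a^i\}$ then has probability $q\varepsilon$, and on this event $\theta_g=1$ almost surely. Mutual information is the expected relative entropy of the posterior law of $\theta_g$ with respect to its prior law. This relative entropy is always nonnegative, and it equals $\log(1/\varepsilon)$ on our event. Therefore $I(\theta_g;y_g\mid T)\ge pq\,\varepsilon\log(1/\varepsilon)$. Since $h(Z)=h(x)$, we conclude that
\[
h(y)+\E\phi(y)\ge h(x)+\E\phi(x)+pq\,\varepsilon\log(1/\varepsilon)-2|K|\,\|\phi\|_\infty\,\varepsilon .
\]
For small $\varepsilon$, this contradicts the choice of $x$.
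\end{proof}

The theorem applies to the hard-core shifts of Example~\ref{hardcore} for every $S$, and to the real-valued bounded density shifts whenever $\inf f(F)/|F|>0$, since these satisfy \eqref{cube}. It also applies to the full shift $\A^\G$, where it says that continuous concave potentials of finite range have no phase transition at any positive temperature.

\subsection{Applications to finite alphabets}

For a convex hereditary subshift $X$ and $N\ge1$, we define
\[
X_N=\big\{n\in(\{0,\dots,N\}^k)^\G: n/N\in X\big\}.
\]
This is a hereditary subshift over a finite alphabet, of the kind considered in \cite{GP}. Entropy and measures of maximal entropy for $X_N$ are meant in the usual Kolmogorov--Sinai sense.

\begin{corollary}\label{finite}
Let $X$ be a convex hereditary $\G$-subshift with $h(X)>-\infty$, and let $\mu$ be its measure of maximal entropy. Then $h_{top}(X_N)=k\log N+h(X)+O(1/N)$. If $\mu_N$ is any measure of maximal entropy of $X_N$, then the image of $\mu_N$ under $n\mapsto n/N$ converges to $\mu$ in the $\bar d$ metric.
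\end{corollary}

\begin{proof}
Let $x$ have law $\mu$. As $X$ is hereditary, the process $\lfloor Nx\rfloor$ takes values in $X_N$. Its restriction to $F$ confines $x_F$ to a cube of side $1/N$, so its Shannon entropy is at least $H(x_F)+k|F|\log N$. Thus
\[
h_{top}(X_N)\ge h(X)+k\log N .
\]

Now let $n$ have law $\mu_N$, let $r$ be as in \eqref{cube}, and let $U$ be i.i.d.\ uniform on $[0,1)^k$ and independent of $n$. The process
\[
y^N=\frac{n+U}{N+1/r}
\]
is a convex combination of $n/N$ and $rU$, and so takes values in $X$. Its entropy is
\[
h(y^N)=h_{top}(X_N)-k\log(N+1/r),
\]
and this is at most $h(X)$. The two bounds prove the formula for $h_{top}(X_N)$, and they show that $h(y^N)\to h(X)$. By Theorems~\ref{hered} and~\ref{stable}, $y^N$ converges to $\mu$ in $\bar d$. Since $|y^N_e-n_e/N|=O(1/N)$, the proof is complete.
\end{proof}

In particular, however many measures of maximal entropy $X_N$ has, any two of them admit a shift-invariant coupling with $\E|n_e-n'_e|=o(N)$.

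\begin{thebibliography}{99}

\bibitem{A} T. Austin, \emph{Bernoullicity of unique equilibrium measures and differentiability of the pressure}, arXiv:2611.37709.

\bibitem{B} C. Borell, \emph{Diffusion equations and geometric inequalities}, Potential Anal. 12 (2000), 49--71.

\bibitem{BS} R. Burton and J. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems 14 (1994), 213--235.

\bibitem{EM} R. Eldan and D. Mikulincer, \emph{Stability of the Shannon--Stam inequality via the F\"ollmer process}, Probab. Theory Related Fields 177 (2020), 891--922.

\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, \emph{The one-dimensional log-gas free energy has a unique minimizer}, Comm. Pure Appl. Math. 74 (2021), 615--675.

\bibitem{F} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in Stochastic Differential Systems, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

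\bibitem{FS} T. Funaki and H. Spohn, \emph{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. 185 (1997), 1--36.

\bibitem{GK} D. Galvin and J. Kahn, \emph{On phase transition in the hard-core model on $\mathbb{Z}^d$}, Combin. Probab. Comput. 13 (2004), 137--164.

\bibitem{GR} D. Gamarnik and K. Ramanan, \emph{Uniqueness of Gibbs measures for continuous hardcore models}, Ann. Probab. 47 (2019), 1949--1981.

\bibitem{GP} F. Garc\'ia-Ramos and R. Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, arXiv:1808.09486.

\bibitem{H} C. E. Hedges, \emph{Bounds for equilibrium states on amenable group subshifts}, arXiv:2401.13878.

\bibitem{HL} R. Herry and T. Lebl\'e, \emph{Gradient flow of the infinite-volume free energy for lattice systems of continuous spins}, arXiv:2502.06500.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

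\bibitem{KLW} J. Ku\l aga-Przymus, M. Lema\'nczyk and B. Weiss, \emph{On invariant measures for $\mathcal{B}$-free systems}, Proc. Lond. Math. Soc. 110 (2015), 1435--1474.

\bibitem{L} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013), 885--899.

\bibitem{M} T. Meyerovitch, \emph{Gibbs and equilibrium measures for some families of subshifts}, Ergodic Theory Dynam. Systems 33 (2013), 934--953.

\bibitem{NSZ} D. Nam, A. Sly and L. Zhang, \emph{Ising model on trees and factors of IID}, Comm. Math. Phys. 389 (2022), 1009--1046.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).

\bibitem{St} B. Stanley, \emph{Bounded density shifts}, Ergodic Theory Dynam. Systems 33 (2013), 1891--1928.

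\bibitem{Hive} \emph{Strict convexity of hive surface tension}, arXiv:2612.25733.

\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.

\end{thebibliography}

\end{document}
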